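\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Area Law for Non-Convex Disordered Oscillators]{An Area Law for Disordered Oscillator Systems\\ with Non-Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area law for ground states, and uniformly in the temperature for thermal states, of coupled quantum oscillators with non-convex on-site potentials. In a stationary random pinning potential it holds on every graph of bounded degree and at every strength of coupling and disorder. No gap, localization or decay of correlations is assumed. For general confining potentials, and for every ferromagnetic quantum Ising model, it holds after averaging over one parameter, a constant external force.
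\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The expectation that the entanglement of a region grows like its boundary began with the study of coupled oscillators \cite{BKLS}, and it now guides the numerical treatment of many-body ground states \cite{ECP}. Its best known sufficient condition is a spectral gap. For general spin systems a gap implies an area law in one dimension \cite{Has07} and, by a recent result, in two \cite{OAI}. For harmonic lattices it does so in every dimension \cite{CEPD}, and for interacting bosons in one dimension \cite{KK}.

Disordered systems typically have no gap. Nachtergaele, Sims and Stolz \cite{NSS} showed that harmonic oscillators with random spring constants nevertheless obey an area law on average, because the one-particle eigenfunctions are localized. Further results for these models can be found in \cite{BSW,ASS}. They all rest on the reduction to a one-particle operator. This leaves open whether disorder can replace the gap in a system that is strongly interacting.

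Area laws for interacting systems in arbitrary dimension have so far required control of the phase in which the system lies. Aizenman and Warzel \cite{AWa} obtained area-law type bounds for states with rapid decorrelation, among them the subcritical ground states of the quantum Ising model. Their work is the closest to ours. See also \cite{GOS} for the Ising chain, \cite{Has16} for non-negative wave functions, and \cite{GA} for bounds in terms of thermodynamic data.

Here we prove area laws that need no such control. We add to the model of \cite{NSS} a stationary random potential of arbitrary strength, for example $g\cos(q_x+\theta_x)$ with random phases. The result is a pinned elastic medium, a standard model of a quantum glass \cite{GLD}. We show that it obeys the area law on every graph of bounded degree (Theorem~\ref{thm:pinning}). For arbitrary confining potentials, including double wells, we prove the area law after averaging over a constant force (Theorem~\ref{thm:force}). For a ferromagnetic quantum Ising model with couplings $J_{ab}$ on any graph, the latter statement takes the form
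\begin{equation}\label{eq:sumrule}
\int_\R S(f)\,df\ \le\ 4\sum_{a\in\Lambda_0,\ b\notin\Lambda_0}J_{ab},
\end{equation}
where $S(f)$ is the entanglement entropy of $\Lambda_0$ in the ground state when a constant longitudinal field $f$ is added (Theorem~\ref{thm:ising}).

All of these systems have attractive couplings, and we use this in an essential way. In particular we do not settle the area law conjecture for general gapped systems in dimension three or higher.

The results are stated in Section~\ref{sec:models}. In Section~\ref{sec:positive} we bound the entanglement of any positive wave function by a classical mutual information. In Section~\ref{sec:proof} we bound this information by a static susceptibility. The Appendix collects the standard facts that we use.

\section{Anharmonic Oscillator Lattices}\label{sec:models}

The argument has two parts. The first is deterministic and bounds the entanglement by the response of the oscillators at the boundary to a static force (Theorems~\ref{thm:gs} and \ref{thm:ts}). The second estimates this response on average. For a single sample the response can be enormous, because two distant minima of the potential may be nearly degenerate. Its average, however, is controlled by a symmetry or by an integration.

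\subsection{Set-Up and Main Results}

Let $\Lambda$ be a finite set. On $L^2(\R^\Lambda)$ we consider
\begin{equation}\label{eq:H}
H=\frac12\sum_{x\in\Lambda}p_x^2+\cV(q),\qquad
\cV(q)=\frac12\langle q,hq\rangle+\sum_{x\in\Lambda}\big(U_x(q_x)+W_x(q_x)\big).
\end{equation}

\begin{assumption}\label{ass:main}
The matrix $h$ is real, symmetric and positive definite, with $h_{xx}\le K$ and $h_{xy}\le0$ for $x\ne y$. Each $U_x$ is convex and $C^1$. Each $W_x$ is Lipschitz continuous with constant at most $w$.
\end{assumption}

No smallness is required of $K$ or $w$, and no lower bound on $h$ is imposed. Every polynomial of even degree at least four with positive leading coefficient has the form $U+W$. The operator $H$ has discrete spectrum and a unique ground state $\Omega$.

The entries of $h^{-1}$ are non-negative. We put
\[
u=h^{-1}\mathbf 1,
\]
which is the landscape function of \cite{FM}. It satisfies
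\begin{equation}\label{eq:u}
u_x\ge (h^{-1})_{xx}\ge \frac1K,\qquad \sum_{y\neq x}|h_{xy}|u_y=h_{xx}u_x-1\le Ku_x .
\end{equation}

For $f\in\R^\Lambda$ let $\langle\cdot\rangle_f$ be the thermal state of $H-\langle f,q\rangle$ at inverse temperature $\beta$. The static susceptibility is
\[
\chi^\beta_{xy}=\frac{\partial\langle q_x\rangle_f}{\partial f_y}\Big|_{f=0}.
\]
The lowest eigenvalue $E_0$ of $H$ is simple and isolated. Hence $\chi^\beta$ converges as $\beta\to\infty$ to the ground state susceptibility
\[
\chi^\infty_{xy}=2\langle q_x\Omega,(H-E_0)^{-1}P^\perp q_y\Omega\rangle,
\]
where $P^\perp$ projects onto the orthogonal complement of $\Omega$. In the harmonic case $\chi^\beta=h^{-1}$.

Fix $\Lambda_0\subset\Lambda$. Let $\mathcal E_0$ be the set of pairs $e=(a,b)$ with $a\in\Lambda_0$, $b\in\Lambda\setminus\Lambda_0$ and $J_e:=|h_{ab}|>0$, and define
\begin{equation}\label{eq:B}
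B_\beta(\Lambda_0)=\sum_{e=(a,b)\in\mathcal E_0}J_e\,(u_a+u_b)\sum_{x\in\Lambda}u_x\big(\chi^\beta_{ax}+\chi^\beta_{bx}\big).
\end{equation}
Let $\rho^1$ be the restriction of the ground state to $\Lambda_0$, and let $S(\rho)=-\Tr\rho\log\rho$.

\begin{thm}\label{thm:gs}
Under Assumption~\ref{ass:main} there is $C=C(K,w)$ such that
\[
S(\rho^1)\le C\,B_\infty(\Lambda_0)
\]
for all $\Lambda$ and all $\Lambda_0\subset\Lambda$.
\end{thm}

For the thermal state $\rho_\beta=e^{-\beta H}/\Tr e^{-\beta H}$ we use the canonical purification. This is the kernel $\rho_\beta^{1/2}(q,q')$, viewed as a unit vector in $L^2(\R^\Lambda\times\R^\Lambda)$. We denote by $\cS_\beta(\Lambda_0)$ its entanglement entropy between the variables $(q_x,q'_x)_{x\in\Lambda_0}$ and the remaining ones. The mutual information between $\Lambda_0$ and its complement in $\rho_\beta$ is at most $2\cS_\beta(\Lambda_0)$, and the entanglement of formation is at most $\cS_\beta(\Lambda_0)$, since neither increases when the primed variables are discarded.

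As $\beta\to\infty$ the purification converges to $\Omega\otimes\Omega$. The entropy is lower semicontinuous, so
\begin{equation}\label{eq:lsc}
\cS_\infty(\Lambda_0):=2S(\rho^1)\le\liminf_{\beta\to\infty}\cS_\beta(\Lambda_0).
\end{equation}

\begin{thm}\label{thm:ts}
Under Assumption~\ref{ass:main} there is $C=C(K,w)$ such that
\[
\cS_\beta(\Lambda_0)\le C\,B_\beta(\Lambda_0)
\]
for all $1\le\beta<\infty$, all $\Lambda$ and all $\Lambda_0\subset\Lambda$.
\end{thm}

Theorem~\ref{thm:gs} follows from Theorem~\ref{thm:ts} and \eqref{eq:lsc}. Theorem~\ref{thm:ts} is proved in Section~\ref{sec:proof}, together with the following simple facts.

\begin{lemma}\label{lem:response}
Let Assumption~\ref{ass:main} hold and $\beta<\infty$.
\begin{itemize}
\item[(a)] $\langle q_x\rangle_f$ is non-decreasing in every $f_y$.
\item[(b)] For real numbers $f_1<f_2$ we have $\langle q_x\rangle_{f_2\mathbf 1}-\langle q_x\rangle_{f_1\mathbf 1}\le(f_2-f_1+2w)u_x$.
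\item[(c)] If all $U_y$ vanish, then $|\langle q_x\rangle_0|\le wu_x$.
\end{itemize}
\end{lemma}

\subsection{Applications}

Let $(\Lambda,\mathcal E)$ be a connected graph with at least four vertices and degrees at most $N_{\max}$. Write $\partial\Lambda_0$ for the set of vertices of $\Lambda_0$ with a neighbor outside of $\Lambda_0$. For $\lambda>0$ consider
\begin{equation}\label{eq:glass}
H=\sum_{x\in\Lambda}\Big(\frac{p_x^2}2+\frac{k_x}2q_x^2+W_x(q_x)\Big)+\frac\lambda2\sum_{\{x,y\}\in\mathcal E}(q_x-q_y)^2 .
\end{equation}

\begin{assumption}\label{ass:random}
The $k_x$ are i.i.d.\ with a density that is bounded by $\rho_{\max}$ and supported in $[0,k_{\max}]$. The random functions $W_x$ are independent of $(k_x)$ and have Lipschitz constant at most $w$. The joint law of $\big(W_x(\cdot+s_x)-W_x(s_x)\big)_{x\in\Lambda}$ does not depend on $s\in\R^\Lambda$.
\end{assumption}

The last condition holds if the $W_x$ are independent stationary processes, and bounded random forces may be added to them. For $W=0$ we recover the gapless model of \cite{NSS}. We write $\E$ for the disorder average.

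\begin{thm}[Random Pinning]\label{thm:pinning}
Under Assumption~\ref{ass:random} there is a finite constant $C$, depending only on $\lambda$, $w$, $k_{\max}$, $\rho_{\max}$ and $N_{\max}$, such that the system \eqref{eq:glass} satisfies
\[
\E\big(S(\rho^1)\big)\le C|\partial\Lambda_0|,\qquad \E\big(\cS_\beta(\Lambda_0)\big)\le C|\partial\Lambda_0|
\]
for all $\Lambda_0\subset\Lambda$ and all $\beta\ge1$.
\end{thm}

\begin{proof}
By \eqref{eq:lsc} and Fatou's lemma we may assume $\beta<\infty$. Almost surely, Assumption~\ref{ass:main} holds with $U=0$ and $K=k_{\max}+\lambda N_{\max}$.

We first average over $W$, using the statistical tilt symmetry \cite{SVBO,Wie}. The translation $q\mapsto q+h^{-1}f$ removes the force $f$ and shifts the arguments of the $W_x$. Thus
\[
\langle q_x\rangle_{f,W}=(h^{-1}f)_x+\langle q_x\rangle_{0,\,W(\cdot+h^{-1}f)} .
\]
The last term is bounded by Lemma~\ref{lem:response}(c), and its average over $W$ does not depend on $f$. Therefore the difference quotient $t^{-1}(\langle q_x\rangle_{t\delta_y}-\langle q_x\rangle_0)$ has average $(h^{-1})_{xy}$. It is non-negative by Lemma~\ref{lem:response}(a), so Fatou's lemma gives $\E_W(\chi^\beta_{xy})\le(h^{-1})_{xy}$. With $v=h^{-1}u$ we obtain from Theorem~\ref{thm:ts}
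\begin{equation}\label{eq:uv}
\E_W\big(\cS_\beta(\Lambda_0)\big)\le C\lambda\sum_{(a,b)\in\mathcal E_0}(u_a+u_b)(v_a+v_b).
\end{equation}

It remains to average over the springs. Consider the random walk that starts at $x$, jumps across each edge at rate $\lambda$, and is killed at rate $k_y$ when at $y$. Its survival probability is $P_x(t)=(e^{-th}\mathbf 1)_x$. Hence $u_x$ and $2v_x$ are the first two moments of its lifetime. The third moment is $M_x=3\int_0^\infty t^2P_x(t)\,dt$, and H\"older's inequality gives
\[
(u_a+u_b)(v_a+v_b)\le2(M_a+M_b).
\]
Since $|\mathcal E_0|\le N_{\max}|\partial\Lambda_0|$, it suffices to show that $\E(P_x(n))\le Cn^{-4}$ for integers $n\ge1$.

Put $c=1/(2\rho_{\max})$. Comparison with the uniform density on $[0,1/\rho_{\max}]$ shows that $\E(e^{-\ell k_y})\le(1+c\ell)^{-1}$ for $\ell\geq0$. Thus $\E(P_x(n))$ is at most the expectation of $\prod_y(1+c\ell_y)^{-1}$, where $\ell_y$ is the time that the walk without killing spends at $y$ up to time $n$.

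Call a unit time interval good if during it the walk spends time at least $1/8$ at each of four distinct vertices, and select four such vertices for every good interval. From any vertex there is a path of at most six steps that visits four distinct vertices. So each interval is good with conditional probability at least $p=p(\lambda,N_{\max})>0$, and the number $G$ of good intervals up to time $n$ dominates a binomial variable with parameters $n$ and $p$. If $y$ is selected $n_y$ times, then $\ell_y\ge n_y/8$, $n_y\le G$ and $\sum_yn_y=4G$. By concavity of the logarithm,
\[
\prod_y(1+c\ell_y)^{-1}\le(1+cG/8)^{-4}.
\]
The expectation of the right side is at most $Cn^{-4}$.
\end{proof}

The theorem covers $\Z^\nu$ for every $\nu$, as well as graphs of exponential growth such as the Bethe lattice. Its bound on the mutual information is uniform as $\beta\to\infty$, whereas the general thermal bound of \cite{WVHC} is proportional to $\beta$.

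If the potentials have no statistical symmetry, a single random parameter suffices. The idea that a susceptibility is integrable in the conjugate field is familiar from the work of Aizenman and Wehr \cite{AW}.

\begin{thm}[Generic Force]\label{thm:force}
Let $H$ satisfy Assumption~\ref{ass:main} and $h\mathbf 1\ge k_0\mathbf 1$ for some $k_0>0$. Let $\cS_\beta(\Lambda_0;f)$ refer to $H-f\sum_xq_x$. Then there is $C=C(K,w,k_0)$ such that
\[
\int_{f_1}^{f_2}\cS_\beta(\Lambda_0;f)\,df\le C\,(f_2-f_1+2w)\sum_{e\in\mathcal E_0}J_e
\]
for all $f_1<f_2$, all $\Lambda_0\subset\Lambda$ and all $\beta\in[1,\infty]$.
\end{thm}

\begin{proof}
Again we may assume $\beta<\infty$. A linear function is convex, so the force can be included in $U_x$, and the constant in Theorem~\ref{thm:ts} does not depend on $f$. We have $u\le\mathbf 1/k_0$. Moreover $\sum_x\chi^\beta_{ax}$ is the derivative of $\langle q_a\rangle_{f\mathbf 1}$ with respect to $f$. By Lemma~\ref{lem:response}(b) its integral over $[f_1,f_2]$ is at most $(f_2-f_1+2w)/k_0$.
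\end{proof}

This applies, for instance, to lattice $\varphi^4$ models with double wells and arbitrary site-dependent forces. The couplings may have long range. No information on the phase diagram is needed.

For a translation invariant model of finite range on tori of side $L$, the quantity $\chi_L(f)=\sum_x\chi^\infty_{ax}$ does not depend on $a$. Its integral over a bounded interval is bounded uniformly in $L$, so $\liminf_L\chi_L(f)<\infty$ for almost every $f$. For each such $f$, Theorem~\ref{thm:gs} gives a sequence of tori on which all subsets obey the area law with one and the same constant.

The method also applies to spins. Let $\mathsf X_x$ and $\mathsf Z_x$ be Pauli matrices and
\begin{equation}\label{eq:ising}
H(f)=-\sum_{\{x,y\}}J_{xy}\mathsf Z_x\mathsf Z_y-\sum_x\Gamma_x\mathsf X_x-\sum_x(f_x+f)\mathsf Z_x .
\end{equation}

\begin{thm}[Ising Ferromagnets]\label{thm:ising}
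For all $J_{xy}\ge0$, $\Gamma_x>0$ and $f_x\in\R$, all $\Lambda_0\subset\Lambda$ and all $\beta\in(0,\infty]$, the system \eqref{eq:ising} satisfies
\[
\int_\R\cS_\beta(\Lambda_0;f)\,df\le8\sum_{a\in\Lambda_0,\ b\notin\Lambda_0}J_{ab}.
\]
In particular, \eqref{eq:sumrule} holds.
\end{thm}

The proof is at the end of Section~\ref{sec:proof}.

We close this section with the limits of these results. The average over $f$ cannot be dropped, since the critical Ising chain violates the area law at $f=0$ \cite{VLRK}. For the same reason our method says nothing about a random-field model at a prescribed value of the mean field. We do not treat frustrated couplings, nor \eqref{eq:glass} with $k\equiv0$. Finally, we bound the von Neumann entropy, whereas \cite{NSS} bounds the larger logarithmic negativity in the harmonic case.

\section{Positive Wave Functions and Their Entanglement}\label{sec:positive}

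In the harmonic case the entanglement is computed from a covariance matrix. This section provides a substitute that uses only the positivity of the wave function. The path integral writes the wave function as a mixture of positive product functions. We show that its entanglement is at most the classical information between the configuration and the mixing variable (Proposition~\ref{prop:info}). We then choose the mixing variable so that this information can be computed (Proposition~\ref{prop:filter}).

Throughout, $I(\cdot\,;\cdot)$ and $I(\cdot\,;\cdot\,|\,\cdot)$ denote classical mutual information and its conditional version. The symbols $\bE$, $\Var$ and $\Cov$ refer to the classical probability measures introduced below, with the disorder held fixed.

\subsection{An information bound}

Let $\Psi(\sigma_1,\sigma_2)$ be a unit vector in $L^2(m_1)\otimes L^2(m_2)$, where $m_1$ and $m_2$ are $\sigma$-finite measures and both spaces are separable. Let $S(\Psi)$ be its entanglement entropy. Suppose that
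\begin{equation}\label{eq:mixture}
\Psi(\sigma_1,\sigma_2)=\int F_\eta(\sigma_1)\,G_\eta(\sigma_2)\,\nu(d\eta)
\end{equation}
with jointly measurable, strictly positive $F$ and $G$. Then
\begin{equation}\label{eq:law}
F_\eta(\sigma_1)G_\eta(\sigma_2)F_{\eta'}(\sigma_1)G_{\eta'}(\sigma_2)\;m_1(d\sigma_1)\,m_2(d\sigma_2)\,\nu(d\eta)\,\nu(d\eta')
\end{equation}
is a probability measure, under which $\sigma=(\sigma_1,\sigma_2)$ has density $\Psi^2$.

\begin{prop}\label{prop:info}
With respect to \eqref{eq:law},
\[
S(\Psi)\le I(\sigma;\eta)+I(\sigma_1;\sigma_2\,|\,\eta)\le I(\sigma;\eta,\eta').
\]
\end{prop}

The first inequality is an equality for $\sum_i\sqrt{p_i}\,|i,i\rangle$, decomposed with $\eta=i$, so the constant is the natural one. The statement is in the spirit of Wyner's common information \cite{Wyn}.

\begin{proof}
Given $(\eta,\eta')$, the variables $\sigma_1$ and $\sigma_2$ are independent. Hence
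\[
I(\sigma_1;\sigma_2|\eta)\le I(\sigma_1;\sigma_2,\eta'|\eta)=I(\sigma_1;\eta'|\eta)\le I(\sigma;\eta'|\eta),
\]
and the chain rule gives the second inequality.

Let $I_0$ be the middle expression, which we may assume to be finite. The density of $\eta$ with respect to $\nu$ is $\int\Psi F_\eta G_\eta\,dm_1dm_2$. Dividing $F_\eta$ by this density and multiplying $\nu$ by it, we may assume that $\nu$ is the law of $\eta$. Then $\Psi F_\eta G_\eta$ is the conditional density of $\sigma$ given $\eta$. Let $\alpha_1(\sigma_1)$ and $\alpha_2(\sigma_2)$ be its marginals, which depend on $\eta$, and put
\[
\iota=\log\frac{F_\eta(\sigma_1)^2}{\alpha_1(\sigma_1)}+\log\frac{G_\eta(\sigma_2)^2}{\alpha_2(\sigma_2)}
=\log\frac{\Psi F_\eta G_\eta}{\Psi^2}+\log\frac{\Psi F_\eta G_\eta}{\alpha_1\alpha_2}.
\]
The second expression shows that $\iota$ is integrable with $\bE\iota=I_0$. The first shows that, for fixed $\eta$, it is a function of $\sigma_1$ plus a function of $\sigma_2$.

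For $k\in\R$ define
\[
\Psi_k=\int\frac{F_\eta G_\eta}{1+e^{\iota-k}}\,\nu(d\eta)
=\frac{e^{k/2}}2\int\frac{\sqrt{\alpha_1\alpha_2}}{\cosh\frac{\iota-k}2}\,\nu(d\eta).
\]
Since $0\le\Psi-\Psi_k\le\Psi$, we have
\[
\|\Psi-\Psi_k\|^2\le\langle\Psi,\Psi-\Psi_k\rangle=\bE\,\frac1{1+e^{k-\iota}}=:\delta_k .
\]
Next use the identity
\[
\frac1{\cosh(z/2)}=\int_\R\frac{e^{itz}}{\cosh\pi t}\,dt,
\]
in which $dt/\cosh\pi t$ is a probability measure. For fixed $\eta$ and $t$, the function $\sqrt{\alpha_1\alpha_2}\,e^{it(\iota-k)}$ is a product of two unit vectors. So $\Psi_k$, viewed as an integral kernel, has trace norm at most $e^{k/2}$. Its singular values beyond the $r$-th are at most $e^{k/2}/r$, and the sum of their squares is at most $e^k/r$. If $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the reduced state of $\Psi$, it follows that
\begin{equation}\label{eq:tail}
\Big(\sum_{i>r}\lambda_i\Big)^{1/2}\le\sqrt{\delta_k}+\sqrt{e^k/r}.
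\end{equation}

Apply \eqref{eq:tail} to $\Psi^{\otimes n}$, for which $\iota$ is a sum of $n$ independent copies. Fix $\gamma>0$, and take $k=n(I_0+\gamma)$ and $r=\lceil e^{n(I_0+2\gamma)}\rceil$. By the law of large numbers the right side of \eqref{eq:tail} tends to zero. Thus the $r$ largest eigenvalues of the reduced state of $\Psi^{\otimes n}$ have total weight tending to one.

Suppose that $I_0+2\gamma<s<S(\Psi)$, where $S(\Psi)=\infty$ is allowed. By the law of large numbers for $-\log\lambda_i$, the eigenvalues larger than $e^{-ns}$ have total weight tending to zero. The $r$ largest eigenvalues then have weight at most $o(1)+re^{-ns}$, which also tends to zero. This is a contradiction. Hence $S(\Psi)\le I_0+2\gamma$ for every $\gamma>0$.
\end{proof}

\subsection{Oscillator systems}\label{sec:paths}

We discretize imaginary time, so that all integrals are finite dimensional. Let $\beta<\infty$ and $\eps=\beta/(2N)$ with $N\ge2$, and put
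\[
T=e^{-\eps\cV/2}e^{-\eps p^2/2}e^{-\eps\cV/2},\qquad \Psi_N(q,q')=\frac{T^N(q,q')}{(\Tr T^{2N})^{1/2}}.
\]
A path is a family $q=(q_{x,j})$ with $x\in\Lambda$ and $j\in\Z_{2N}$. We give it the probability density proportional to $e^{-\cA(q)}$, where
\[
\cA(q)=\sum_{j\in\Z_{2N}}\Big(\frac{|q_{j+1}-q_j|^2}{2\eps}+\eps\cV(q_j)\Big).
\]
The pair of slices $\sigma=(q_0,q_N)$ then has density $\Psi_N^2$. We also define
\[
\chi^{(N)}_{xy}=\eps\sum_{j}\Cov(q_{x,j},q_{y,0}).
\]
By Lemma~\ref{lem:trotter} and the lower semicontinuity of the entropy,
\begin{equation}\label{eq:limit}
\cS_\beta(\Lambda_0)\le\liminf_{N\to\infty}S(\Psi_N),\qquad \lim_{N\to\infty}\chi^{(N)}_{xy}=\chi^\beta_{xy}.
\end{equation}

For $e=(a,b)\in\mathcal E_0$ let $\varphi_{e,j}=q_{a,j}+q_{b,j}$ and $X_{e,j}=\sqrt{\eps J_e}\,\varphi_{e,j}$. For $s\in[0,1]$ we observe the vector $X$ in noise,
\[
Y_s=\sqrt s\,X+\Xi,
\]
where $\Xi$ is a standard Gaussian vector independent of the path. Finally, put
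\[
m^s_{e,j}=\bE(\varphi_{e,j}\,|\,\sigma,Y_s).
\]

\begin{prop}\label{prop:filter}
We have
\[
S(\Psi_N)\le I(\sigma;Y_1)=\frac12\int_0^1\sum_{e\in\mathcal E_0}J_e\,\eps\sum_{j\in\Z_{2N}}\bE\Var\big(m^s_{e,j}\,\big|\,Y_s\big)\,ds .
\]
\end{prop}

\begin{proof}
The kernel $T^N(q_0,q_N)$ is an integral over the slices $1,\dots,N-1$. The only factors of its integrand that couple $\Lambda_0$ to its complement are $\exp(\eps_jJ_eq_{a,j}q_{b,j})$ for $e\in\mathcal E_0$ and $0\le j\le N$. Here $\eps_j=\eps$, except that $\eps_0=\eps_N=\eps/2$. Write each of them as
\[
e^{-\eps_jJ_e(q_{a,j}^2+q_{b,j}^2)/2}\int_\R e^{\eta_{e,j}\sqrt{\eps_jJ_e}\,(q_{a,j}+q_{b,j})}\,\frac{e^{-\eta_{e,j}^2/2}}{\sqrt{2\pi}}\,d\eta_{e,j}.
\]
For fixed $\eta$ the integral over the slices now factorizes, and $\Psi_N$ has the form \eqref{eq:mixture}.

Use the other half of the circle $\Z_{2N}$ for $\eta'$. Then \eqref{eq:law} is the law of $(\sigma,\eta,\eta')$ in the following experiment. Sample a path, and then let the components of $\eta$ and $\eta'$ be independent Gaussian variables with variance one and means $\sqrt{\eps_jJ_e}\,\varphi_{e,j}$. The slices $0$ and $N$ are observed twice. In each case the sum of the two observations, divided by $\sqrt2$, has mean $X_{e,j}$ and variance one, while their difference is independent noise. Therefore $I(\sigma;\eta,\eta')=I(\sigma;Y_1)$, and Proposition~\ref{prop:info} gives the inequality.

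Given $X$, the variables $\sigma$ and $Y_1$ are independent, so $I(\sigma;Y_1)=I(X;Y_1)-I(X;Y_1|\sigma)$. By \eqref{eq:immse} this equals
\[
\frac12\int_0^1\Big(\bE|X-\bE(X|Y_s)|^2-\bE|X-\bE(X|\sigma,Y_s)|^2\Big)\,ds .
\]
The integrand is $\bE|\bE(X|\sigma,Y_s)-\bE(X|Y_s)|^2$, which gives the stated formula.
\end{proof}

Gaussian decompositions of this kind are also the basis of stochastic localization and of the Polchinski flow \cite{BBD}. Here they are applied only to the bonds across the cut.

\section{An Area Law in Terms of the Susceptibility}\label{sec:proof}

We now estimate the right side of Proposition~\ref{prop:filter}. Lemma~\ref{lem:reduce} removes the conditioning, given a Lipschitz bound on $m^s_{e,j}$. Lemmas~\ref{lem:compare} and \ref{lem:lip} supply that bound. The proofs of the main results follow.

The joint density of the path and $Y_s=y$ is proportional to
\begin{equation}\label{eq:joint}
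\exp\Big(-\cA^s(q)+\sqrt s\,\langle y,X(q)\rangle-\tfrac12|y|^2\Big),
\end{equation}
where $\cA^s$ is obtained from $\cA$ by replacing $h$ with
\[
h^s=h+s\sum_{(a,b)\in\mathcal E_0}J_e\,|\delta_a+\delta_b\rangle\langle\delta_a+\delta_b|.
\]
The off-diagonal entries of $h^s$ are $(1-s)h_{xy}$ across the cut and $h_{xy}$ elsewhere. Since $s\le1$, they are non-positive. Thus \eqref{eq:joint} is ferromagnetic in the sense of the Appendix. We also note that $h^s\ge h$ as an operator, and that $h^su\ge\mathbf 1$ componentwise.

\begin{lemma}\label{lem:reduce}
Suppose that there are numbers $L_{e,x}\ge0$ such that, for all $s$, $j$ and $y$, the function
\[
\sigma\mapsto\sum_xL_{e,x}(q_{x,0}+q_{x,N})-m^s_{e,j}(\sigma,y)
\]
is non-decreasing in every coordinate. Then
\[
S(\Psi_N)\le\sum_{e=(a,b)\in\mathcal E_0}J_e\sum_xL_{e,x}\big(\chi^{(N)}_{ax}+\chi^{(N)}_{bx}\big).
\]
\end{lemma}

\begin{proof}
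Write $m=m^s_{e,j}$, $\varphi=\varphi_{e,j}$ and $\ell=\sum_xL_{e,x}(q_{x,0}+q_{x,N})$. Both $m$ and $\ell-m$ are non-decreasing in $\sigma$. As in Newman's covariance inequality \cite{New}, the FKG inequality for the conditional law given $Y_s$ yields
\[
\Var(m|Y_s)\le\Cov(m,\ell\,|Y_s)=\Cov(\varphi,\ell\,|Y_s).
\]
The equality holds because $\ell$ is a function of $\sigma$.

Next, $\bE(\varphi|Y_s)$ and $\bE(\ell|Y_s)$ are non-decreasing in $Y_s$. By the FKG inequality for \eqref{eq:joint}, their covariance is non-negative. Hence
\[
\bE\Cov(\varphi,\ell\,|Y_s)=\Cov(\varphi,\ell)-\Cov\big(\bE(\varphi|Y_s),\bE(\ell|Y_s)\big)\le\Cov(\varphi,\ell).
\]
The right side no longer involves the observation. The path measure is invariant under shifts of $j$, so
\[
\eps\sum_j\Cov(\varphi_{e,j},\ell)=2\sum_xL_{e,x}\big(\chi^{(N)}_{ax}+\chi^{(N)}_{bx}\big).
\]
Now apply Proposition~\ref{prop:filter}.
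\end{proof}

In the next lemma, $\mu$ is one of two measures. It is either the law of the path, in which case we set $D=\Z_{2N}$ and $s=0$. Or it is the conditional law of the slices in $D=\Z_{2N}\setminus\{0,N\}$, given any values of $\sigma$ and $Y_s$. In both cases its density is proportional to
\[
\exp\Big(-\tfrac12\langle q,Qq\rangle+\langle z,q\rangle-\eps\sum_{x,\,j\in D}(U_x+W_x)(q_{x,j})\Big),\qquad Q=-\eps^{-1}\Delta_D+\eps h^s .
\]
Here $z$ is some vector, and $\Delta_D$ is the restriction to $D$ of the second difference operator in $j$. For $\theta\in\R$, let $\mu^\theta$ be the measure obtained by replacing every $W_x(q)$ with $-\theta q$.

\begin{lemma}\label{lem:compare}
\begin{itemize}
\item[(a)] For non-decreasing $F$ we have $\mu^{-w}(F)\le\mu(F)\le\mu^w(F)$.
\item[(b)] $0\le\frac d{d\theta}\mu^\theta(q_{x,j})\le u_x$.
\item[(c)] In the conditional case, $\Var_\mu(q_{x,j})\le\kappa^2u_x^2$, where $\kappa^2=K^{3/2}+2w^2$.
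\end{itemize}
\end{lemma}

\begin{proof}
(a) The density of $\mu^{\pm w}$ with respect to $\mu$ is proportional to
\[
\exp\Big(\eps\sum_{x,j}\big(W_x(q_{x,j})\pm wq_{x,j}\big)\Big).
\]
It is non-decreasing for the upper sign and non-increasing for the lower sign. The claim follows from the FKG inequality.

(b) The derivative equals $\eps\sum_{y,i}\Cov_{\mu^\theta}(q_{x,j},q_{y,i})$, and all terms are non-negative. Let $\bar u$ be the vector with components $\bar u_{y,i}=u_y$. Integration by parts in the direction $\bar u$ gives
\[
u_x=\sum_{y,i}(Q\bar u)_{y,i}\Cov_{\mu^\theta}(q_{x,j},q_{y,i})+\eps\sum_{y,i}u_y\Cov_{\mu^\theta}\big(q_{x,j},U_y'(q_{y,i})\big).
\]
The last sum is non-negative, since $U'_y$ is non-decreasing. Moreover $(Q\bar u)_{y,i}\ge\eps$, because $-\Delta_D\mathbf 1\ge0$ and $h^su\ge\mathbf 1$. This proves (b).

(c) The measure $\mu^\theta$ has a log-concave density with respect to the Gaussian measure with covariance $Q^{-1}$. By the Brascamp--Lieb inequality \cite{BL}, the variance of $q_{x,j}$ under $\mu^\theta$ is at most the corresponding diagonal entry of $Q^{-1}$.

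We have $Q\ge-\eps^{-1}\Delta_D+\eps h$. The right side is the direct sum of two restrictions of $-\eps^{-1}\Delta_\Z+\eps h$ to intervals, and the inverse of a restriction of a positive operator is at most the restriction of its inverse. A Fourier transform in $j$ therefore gives
\[
\Var_{\mu^\theta}(q_{x,j})\le\Big(\big[h(4+\eps^2h)\big]^{-1/2}\Big)_{xx}\le\tfrac12\sqrt{(h^{-1})_{xx}}\le\tfrac12\sqrt{u_x}.
\]

Let $c$ be the midpoint of the means of $q_{x,j}$ under $\mu^w$ and $\mu^{-w}$. By (b), each mean is within $wu_x$ of $c$. By (a),
\[
\mu\big((q_{x,j}-c)^2\big)\le\mu^w\big((q_{x,j}-c)_+^2\big)+\mu^{-w}\big((c-q_{x,j})_+^2\big)\le\sqrt{u_x}+2w^2u_x^2 .
\]
Finally, $\sqrt{u_x}\le K^{3/2}u_x^2$ by \eqref{eq:u}.
\end{proof}

\begin{lemma}\label{lem:lip}
If $\beta\ge1$ and $\eps\le1/4$, then the hypothesis of Lemma~\ref{lem:reduce} holds with
\[
L_{e,x}=C\,u_x(u_a+u_b),\qquad C=K^2+\kappa(4\kappa+K\kappa+Kw).
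\]
\end{lemma}

\begin{proof}
We must bound the derivatives of $m=m^s_{e,j}$ with respect to $q_{x,0}$ and $q_{x,N}$. If $j\in\{0,N\}$, then $m=\varphi_{e,j}$, and they are at most $1\le K^2u_xu_a$.

By symmetry it remains to consider $0<j<N$ and the derivative with respect to $q_{x,0}$. Let $\mu$ be the conditional law given $\sigma$ and $Y_s$, and write $\varphi=\varphi_{e,j}$. The two halves of the circle are independent under $\mu$, so
\[
\frac{\partial m}{\partial q_{x,0}}=\frac1\eps\Cov_\mu(\varphi,q_{x,1}).
\]

Let $n=\lfloor1/(2\eps)\rfloor$. Then $n\le N$ and $1/4\le n\eps\le1/2$. We integrate by parts in the direction that moves $q_{x,i}$ by $r_i=1-i/n$ for $1\le i<n$ and leaves all other variables fixed. The derivative of $\varphi$ in this direction is at most $1$. Up to a constant, the derivative of minus the logarithm of the density of $\mu$ is
\[
\frac{q_{x,1}}\eps-\frac{q_{x,n}}{n\eps}+\eps\sum_{i=1}^{n-1}r_i\Big((h^sq_i)_x+U'_x(q_{x,i})+W'_x(q_{x,i})\Big).
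\]
Hence the covariance of $\varphi$ with this expression is at most $1$.

By the FKG inequality, the terms $h^s_{xx}q_{x,i}$ and $U'_x(q_{x,i})$ have non-negative covariance with $\varphi$, and we drop them. Using $|h^s_{xy}|\le|h_{xy}|$ for $y\ne x$, we are left with
\begin{align*}
\frac1\eps\Cov_\mu(\varphi,q_{x,1})\le{}&1+4\Cov_\mu(\varphi,q_{x,n})\\
&+\eps\sum_{i=1}^{n-1}r_i\Big(\sum_{y\ne x}|h_{xy}|\Cov_\mu(\varphi,q_{y,i})+\big|\Cov_\mu(\varphi,W'_x(q_{x,i}))\big|\Big).
\end{align*}
We have $\eps\sum_ir_i\le1$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:compare}(c) and \eqref{eq:u}, the right side is at most
\[
1+\kappa(u_a+u_b)\big(4\kappa u_x+K\kappa u_x+w\big).
\]
Since $1\le Ku_x$ and $1\le Ku_a$, this is at most $L_{e,x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ts}]
Combine Lemmas~\ref{lem:reduce} and \ref{lem:lip}, and let $N\to\infty$ using \eqref{eq:limit}.
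\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
By Lemma~\ref{lem:trotter} it suffices to prove the statements for the path measure. Part (a) is the FKG inequality. By Lemma~\ref{lem:compare}(a), the difference in (b) is at most $\mu^{f_2+w}(q_{x,0})-\mu^{f_1-w}(q_{x,0})$, where $\mu$ is the path measure without force. Lemma~\ref{lem:compare}(b) bounds this by $(f_2-f_1+2w)u_x$. If $U=0$, then $\mu^0$ is a centered Gaussian measure, and (c) follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Let $\beta<\infty$. We work in the eigenbasis of the $\mathsf Z_x$, so that $q_{x,j}\in\{-1,1\}$. In the definition of $T$, let $\cV$ be the diagonal part of $H(f)$, and replace $e^{-\eps p^2/2}$ by $\prod_xe^{\eps\Gamma_x\mathsf X_x}$. The matrix elements of $e^{\eps\Gamma_x\mathsf X_x}$ are proportional to $e^{cqq'}$ with $c=\frac12\log\coth(\eps\Gamma_x)>0$. So the joint law of the path and $Y_s$ is again ferromagnetic, with couplings $(1-s)\eps J_{ab}$ across the cut. The proofs of Proposition~\ref{prop:filter} and Lemma~\ref{lem:reduce} apply without change, with $J_e=J_{ab}$.

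Since $m^s_{e,j}$ takes values in $[-2,2]$, the hypothesis of Lemma~\ref{lem:reduce} holds with $L_{e,x}=2$. Thus
\[
S(\Psi_N)\le2\sum_{e=(a,b)}J_e\sum_x\big(\chi^{(N)}_{ax}+\chi^{(N)}_{bx}\big)=2\sum_{e=(a,b)}J_e\,\frac d{df}\,\bE(q_{a,0}+q_{b,0}).
\]
The integral of the right side over $f\in\R$ is at most $8\sum_eJ_e$. By the Lie product formula, $\Psi_N\to\rho_\beta^{1/2}$. Fatou's lemma, applied first as $N\to\infty$ and then as $\beta\to\infty$, completes the proof.
\end{proof}

\appendix

\section{On Ferromagnetic Measures and the Time Discretization}

We call a probability measure on a finite product of copies of $\R$ and $\{-1,1\}$ ferromagnetic if it has the form
\[
\exp\Big(\sum_{i<j}c_{ij}z_iz_j\Big)\prod_im_i(dz_i),\qquad c_{ij}\ge0 .
\]
The FKG inequality \cite{FKG,KR} states that, under such a measure, any two square integrable functions that are non-decreasing in every coordinate have non-negative covariance.

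Conditioning on some of the coordinates gives another ferromagnetic measure. Raising one of the conditioned coordinates multiplies the conditional density by a non-decreasing function. Hence the conditional expectation of a non-decreasing function is non-decreasing in the conditioned coordinates.

We also use the formula of Guo, Shamai and Verd\'u \cite{GSV}. Let $X$ be a square integrable random vector, let $\Xi$ be an independent standard Gaussian vector, and put $Y_s=\sqrt s\,X+\Xi$. Then
\begin{equation}\label{eq:immse}
I(X;Y_1)=\frac12\int_0^1\bE\,|X-\bE(X|Y_s)|^2\,ds .
\end{equation}
The conditional version follows by applying this to the conditional law of $X$.

Finally, we justify the limit $N\to\infty$.

\begin{lemma}\label{lem:trotter}
Under Assumption~\ref{ass:main}, and with the notation of Section~\ref{sec:paths}, we have $\Psi_N\to\rho_\beta^{1/2}$ in $L^2$, $\bE(q_{x,0})\to\langle q_x\rangle_0$ and $\chi^{(N)}\to\chi^\beta$.
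\end{lemma}

\begin{proof}
The kernel of $T^N$ is given by the Feynman--Kac formula for $e^{-\beta H/2}$, with the time integral of $\cV$ replaced by a trapezoidal sum. Since $\cV$ is continuous and bounded below, the kernels converge pointwise.

We have $\cV(q)\ge c|q|^2-C$ with constants $c>0$ and $C$ that may depend on $\Lambda$. So $T^N(q,q')$ is at most a constant times the corresponding kernel for the potential $c|q|^2$. That kernel is a Gaussian function whose coefficients converge to those of Mehler's kernel. Dominated convergence now shows that $T^N\to e^{-\beta H/2}$ in Hilbert--Schmidt norm, which proves the first claim.

Let $Z_N(f)$ be $\Tr T^{2N}$ for the potential $\cV(q)-\langle f,q\rangle$. This is an entire function of $f\in\mathbb C^\Lambda$ with $|Z_N(f)|\le Z_N(\operatorname{Re}f)$. By the above, these functions are locally uniformly bounded, and they converge to $\Tr e^{-\beta(H-\langle f,q\rangle)}$ for real $f$. By Vitali's theorem all their derivatives converge. The first and second derivatives of $\beta^{-1}\log Z_N$ at $f=0$ are $\bE(q_{x,0})$ and $\chi^{(N)}_{xy}$.
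\end{proof}

\end{document}
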